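\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{Hodge spectra of Cartesian powers of digraphs\\ via alternating forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short derivation, starting from the definitions, of the
spectra of the Hodge Laplacians on Cartesian powers of digraphs. Every finite
digraph has a path chain complex $(\Omega_\ast,\partial)$, constructed in
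\cite{GLMY}, and inner products in the spaces $\Omega_p$ give rise to the
operators
\[
\Delta_p=\partial\partial^\ast+\partial^\ast\partial:\Omega_p\to\Omega_p .
\]
The \emph{canonical} operator $\Delta_p$ is obtained when the elementary
$p$-paths are orthonormal. Dividing this inner product by $p!$ gives the
\emph{normalized} operator $\Delta_p^{(a)}$.

Grigor'yan, Lin, Yau and Zhang \cite{GLYZ} found the spectrum of
$\Delta_p^{(a)}$ on the powers $G^n$ of a connected digraph $G$ that has no
double arrows, triangles or squares, and has no more arrows than vertices
\cite[Theorem 7.2]{GLYZ}. From it they deduced the spectrum of $\Delta_p$ on
the $n$-cube and the $n$-torus \cite[Theorems 8.1, 8.2]{GLYZ}. Their proof
needs the cross product of paths and the K\"unneth formula for
$\Omega_\ast$ \cite{GMY17}, as well as a product rule for $\Delta_p^{(a)}$
\cite{GLY}. An induction in $n$ gives the normalized spectrum. Since the
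product rule fails for $\Delta_p$, they then split the eigenspaces, recover the
positive spectrum of $\partial^\ast\partial$ by subtracting spectra in a second
induction in $p$, and find the multiplicity of $0$ from the homology groups.

We obtain all three theorems as special cases of one formula
(Theorem~\ref{Tmain}) by diagonalizing the operator $\partial$ itself. None of
the tools just listed is needed, and neither induction occurs. The argument
rests on two observations.

(I) A $\partial$-invariant path on $G^n$ is an alternating function of the
directions of its steps (Lemma~\ref{Lpaths}). When it is expanded in the
singular vectors of the incidence matrix of $G$, its coefficients are
alternating forms, and $\partial$ acts on each of them by inserting a fixed
vector $\sigma$.

(II) In an orthonormal basis whose first vector is parallel to $\sigma$, the
complex of alternating forms falls apart into complexes $\R\leftarrow\R$
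(Lemma~\ref{Lforms}). On these, both Hodge Laplacians are scalars.

As a by-product we get the canonical spectrum in closed form for all the
digraphs $G^n$ above, and not only for cubes and tori.

Both observations have precedents. The change of sign under an interchange of
two steps is familiar in path homology. It underlies the description of
$\Omega_p$ for cubical digraphs by Grigor'yan, Muranov and Yau \cite{GMY14},
the proof of the K\"unneth formula in \cite{GLMY}, and the bases of Fu and
Ivanov \cite{FI}. Thus the content of Lemma~\ref{Lpaths} is known in other
notation; we prove it in full. Tang and Yau \cite{TY} use the same sign rule,
along with Fourier modes and exterior algebras, for the homology of circulant
digraphs. The complex in (II) is the classical Koszul complex. The closest
spectral computation is that of Hiraoka, Ochiai and Shirai
\cite[Section 2.2]{HOS}, who split the cellular cochains of a cubical torus
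into Fourier blocks and find the multiplicities with the help of the cohomology
of the torus. The cellular spectrum of the cube is due to Duval, Klivans and
Martin \cite{DKM}. Our contribution is to combine (I) and (II) directly in the
path chain complex, with singular vectors in place of characters.

Section~\ref{Sdef} contains the definitions. The proof occupies
Sections~\ref{Sforms} and~\ref{Spowers}, and in Section~\ref{Scubes} we read off
the three theorems of \cite{GLYZ}. The independent Section~\ref{Sjoins} treats
the remaining family whose spectrum is computed in \cite{GLYZ}, which includes
simplices and spheres. The upper bound for $\Delta_1$ and the qualitative
results for arbitrary digraphs \cite[Theorems 4.1, 7.9]{GLYZ} are not
considered here.

\section{Paths and Hodge Laplacians}\label{Sdef}

\subsection{Path chain complex}

A digraph $G=(V,E)$ consists of a finite set $V$ and a set $E$ of ordered pairs
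of distinct vertices, called arrows and written $x\to y$. An \emph{elementary
$p$-path} is a sequence $x_0\dots x_p$ of vertices. It is \emph{regular} if
$x_{k-1}\ne x_k$ for all $k$, and \emph{allowed} if $x_{k-1}\to x_k$ for all
$k$. On real linear combinations of regular elementary paths one sets
\[
\partial(x_0\dots x_p)=\sum_{k=0}^p(-1)^k\,x_0\dots\widehat{x_k}\dots x_p ,
\]
where non-regular terms are dropped, and $\partial=0$ for $p=0$. Then
$\partial^2=0$. We write $u(x_0\dots x_p)$ for the coefficients of a linear
combination $u$.

\begin{definition}
Let $\mathcal A_p$ be the span of the allowed elementary $p$-paths. The
\emph{path chain complex} is formed by the spaces of
\emph{$\partial$-invariant} paths
\[
\Omega_p=\{u\in\mathcal A_p:\partial u\in\mathcal A_{p-1}\},\qquad p\ge0 ,
\]
where $\mathcal A_{-1}=\{0\}$. The \emph{canonical} inner product in $\Omega_p$
is given by $\|u\|^2=\sum u(x_0\dots x_p)^2$, and the \emph{normalized} one by
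$\|u\|^2/p!$. The corresponding operators
$\partial\partial^\ast+\partial^\ast\partial$ in $\Omega_p$ are denoted by
$\Delta_p$ and $\Delta_p^{(a)}$.
\end{definition}

In particular, $\Omega_0=\R^V$, $\Omega_1=\R^E$, and
$\partial:\Omega_1\to\Omega_0$ is the incidence operator
\begin{equation}\label{B}
Bf(x)=\sum_{y:\,y\to x}f(yx)-\sum_{y:\,x\to y}f(xy).
\end{equation}
Hence $\Delta_0=\Delta_0^{(a)}=BB^\ast$.

Spectra are multisets, $\sqcup$ is their union with multiplicities added, and
$(\lambda)_m$ stands for $m$ copies of $\lambda$. We put $[n]=\{1,\dots,n\}$,
and $\binom dp=0$ unless $0\le p\le d$.

\subsection{Cartesian powers}

The digraph $G^n$ has the vertex set $V^n$. An arrow of $G^n$ moves one
coordinate along an arrow of $G$ and fixes the others. The index $j\in[n]$ of
the moving coordinate is the \emph{direction} of the arrow.

A \emph{double arrow} is a configuration $x\to y\to x$. A \emph{triangle} is
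$x\to y\to z$ with $x\to z$. A \emph{square} consists of four distinct vertices
with $x\to y\to z$, $x\to y'\to z$ and $x\not\to z$. The absence of all three
from $G$ means the following:
\begin{equation}\label{H}
\begin{gathered}
\text{if }x\to y\to z,\text{ then }x\ne z,\ x\not\to z,\\
\text{and }xyz\text{ is the only allowed 2-path from }x\text{ to }z.
\end{gathered}
\end{equation}

\begin{example}\label{Ex}
The interval $I=\{0\to1\}$ and the cycle $T=\{0\to1\to2\to0\}$ satisfy
\eqref{H}. Their powers are the \emph{$n$-cube} $I^n$ and the \emph{$n$-torus}
$T^n$. In both cases $\Delta_0=|V|\,\mathrm{Id}-J$, where all entries of the
matrix $J$ equal $1$. Therefore $\spec\Delta_0(I)=\{0,2\}$ and
$\spec\Delta_0(T)=\{0,3,3\}$.
\end{example}

\section{Hodge Laplacian on alternating forms}\label{Sforms}

Let $W$ be a Euclidean space of dimension $d$, and let $\sigma\in W$. Denote by
$K(W,\sigma)$ the chain complex whose $p$-th term is the space of alternating
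$p$-linear forms on $W$, with the boundary operator and the norm
\[
\partial\alpha=\alpha(\sigma,\cdot,\dots,\cdot),\qquad
\|\alpha\|^2=\sum_{i_1,\dots,i_p=1}^d\alpha(b_{i_1},\dots,b_{i_p})^2 .
\]
Here $b_1,\dots,b_d$ is an orthonormal basis of $W$. This is the usual norm of
a tensor, so it does not depend on the basis. As before, $\Delta_p$ and
$\Delta_p^{(a)}$ refer to $\|\alpha\|^2$ and $\|\alpha\|^2/p!$.

\begin{lemma}\label{Lforms}
Set $\mu=\|\sigma\|^2$. In the complex $K(W,\sigma)$ we have
\begin{align*}
\spec\Delta_p&=\left\{\Big(\frac\mu p\Big)_{\binom{d-1}{p-1}},\
\Big(\frac\mu{p+1}\Big)_{\binom{d-1}{p}}\right\}&&\text{for }p\ge1,\\
\spec\Delta_p^{(a)}&=\Big\{(\mu)_{\binom dp}\Big\}&&\text{for }p\ge0 .
\end{align*}
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. For $d\ge1$ choose the basis so that
$\sigma=\sqrt\mu\,b_1$. For $S\subset[d]$, let $\varepsilon_S$ be the
alternating $|S|$-form given by the determinant in the coordinates from $S$,
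taken in increasing order. These forms constitute an orthogonal basis, and
$\|\varepsilon_S\|^2=|S|!$. If $1\notin S$, then
\[
\partial\varepsilon_{\{1\}\cup S}=\sqrt\mu\,\varepsilon_S
\qquad\text{and}\qquad\partial\varepsilon_S=0 .
\]
Thus $K(W,\sigma)$ is the orthogonal sum of the complexes
$\R\varepsilon_S\leftarrow\R\varepsilon_{\{1\}\cup S}$ over
$S\subset\{2,\dots,d\}$. In both terms of such a complex the Hodge Laplacian is
multiplication by
\[
\frac{\|\partial\varepsilon_{\{1\}\cup S}\|^2}{\|\varepsilon_{\{1\}\cup S}\|^2}
=\frac{\mu}{|S|+1}.
\]
For the normalized inner product all the $\varepsilon$'s are unit vectors, and
the ratio is $\mu$. Finally, degree $p$ occurs in the $\binom{d-1}{p-1}$
summands with $|S|=p-1$ and in the $\binom{d-1}{p}$ summands with $|S|=p$.
\end{proof}

\section{Hodge Laplacian on Cartesian powers}\label{Spowers}

\subsection{$\partial$-invariant paths on $G^n$}

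Call an allowed elementary $p$-path on $G^n$ \emph{cubical} if the directions
$\ii=(i_1,\dots,i_p)$ of its steps are distinct. Along such a path the $j$-th
coordinate traverses one arrow $c_j\in E$ if $j\in\ii$, and stays at one vertex
$c_j\in V$ if $j\notin\ii$. So the cubical paths with a given $\ii$ correspond
bijectively to the points $c=(c_1,\dots,c_n)$ of
\[
C_\ii=X_1\times\dots\times X_n,\qquad
X_j=\begin{cases}E,&j\in\ii,\\ V,&j\notin\ii.\end{cases}
\]
This set does not depend on the order of the entries of $\ii$. The coefficients
of $u\in\mathcal A_p$ at these paths form a function $u_\ii:C_\ii\to\R$. We
write $j\ii$ and $\ii j$ for $\ii$ with $j$ added in front and at the end, and
$B_j$ for the operator \eqref{B} of $G$ acting in the $j$-th variable.

\begin{lemma}\label{Lpaths}
Let $G$ satisfy \eqref{H}. A path $u\in\mathcal A_p(G^n)$ is
$\partial$-invariant if and only if it is supported on cubical paths and
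$u_\ii$ is alternating in $\ii$. In this case, if $p\ge1$, then for any sequence
$\ii$ of $p-1$ distinct directions
\begin{equation}\label{div}
(\partial u)_\ii=\sum_{j\notin\ii}B_j\,u_{j\ii}.
\end{equation}
\end{lemma}

\begin{proof}
Consider two steps $x\to y\to z$ in $G^n$. If their directions differ, then $x$
and $z$ differ in two coordinates, and there are exactly two allowed $2$-paths
from $x$ to $z$, one for each order of the steps. If the directions coincide,
then by \eqref{H} the vertices $x$ and $z$ differ in one coordinate and $xyz$ is
the only such path. In either case $x\ne z$ and $x\not\to z$.

Hence, deleting an inner vertex $x_k$ of an allowed path $x_0\dots x_p$ leaves
a regular path in which exactly one consecutive pair is not an arrow. The
coefficient of this path in $\partial u$ is
\[
(-1)^k\sum_{y:\ x_{k-1}\to y\to x_{k+1}}u(x_0\dots x_{k-1}\,y\,x_{k+1}\dots x_p),
\]
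a sum of one or two terms. Deleting an end vertex leaves an allowed path.
Therefore $u\in\Omega_p$ if and only if all these sums vanish, that is,
\begin{itemize}
\item $u$ vanishes on paths with two consecutive steps of the same direction;
\item $u$ changes sign when two consecutive steps of different directions are
interchanged.
\end{itemize}
If a direction is repeated in a path, then interchanges make two steps of that
direction consecutive, so the coefficient is $0$. On a cubical path an
interchange transposes two neighbouring entries of $\ii$ and preserves $c$. So
the two conditions say precisely that $u$ is supported on cubical paths and is
alternating.

A cubical $(p-1)$-path $\gamma=x_0\dots x_{p-1}$, with data $(\ii,c)$, arises in
$\partial u$ only by deletion of an end vertex:
\[
\partial u(\gamma)=\sum_{y:\,y\to x_0}u(y\gamma)
+(-1)^p\sum_{y:\,x_{p-1}\to y}u(\gamma y).
\]
In a non-zero term the added step has a direction $j\notin\ii$. It runs along
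an arrow of $G$ that ends at $c_j$ in the first sum and starts at $c_j$ in the
second. Since $(-1)^pu_{\ii j}=-u_{j\ii}$, the terms with a given $j$ add up to
$B_ju_{j\ii}(c)$, which proves \eqref{div}.
\end{proof}

\subsection{Spectrum of $G^n$}

Let $v=|V|$, and let $\theta_1\ge\dots\ge\theta_v$ be the eigenvalues of
$\Delta_0(G)$. For $t\in[v]^n$ set
\[
\mu_t=\theta_{t_1}+\dots+\theta_{t_n},\qquad
Q_t=\{j\in[n]:t_j\le|E|\},\qquad d_t=|Q_t| .
\]

\begin{theorem}\label{Tmain}
Let $G$ have no double arrows, triangles or squares, and let $|E|\le|V|$. Then,
for every $n\ge1$,
\begin{align}
\spec\Delta_p(G^n)&=\bigsqcup_{t\in[v]^n}
\left\{\Big(\frac{\mu_t}p\Big)_{\binom{d_t-1}{p-1}},\
\Big(\frac{\mu_t}{p+1}\Big)_{\binom{d_t-1}{p}}\right\},&&p\ge1,\label{can}\\
\spec\Delta_p^{(a)}(G^n)&=\bigsqcup_{t\in[v]^n}
\Big\{(\mu_t)_{\binom{d_t}p}\Big\},&&p\ge0.\label{nor}
\end{align}
\end{theorem}

Since $\Delta_0=\Delta_0^{(a)}$, this covers both operators in all degrees.

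\begin{proof}
The singular value decomposition of $B$ provides orthonormal bases
$\{\varphi_l\}$ of $\R^V$ and $\{\psi_l\}$ of $\R^E$ such that
\[
B\psi_l=\sqrt{\theta_l}\,\varphi_l\qquad\text{for }l\le|E|,
\]
while $\theta_l=0$ for $l>|E|$. The vector
$\sigma_t=\big(\sqrt{\theta_{t_j}}\,\big)_{j\in Q_t}\in\R^{Q_t}$ therefore
satisfies $\|\sigma_t\|^2=\mu_t$. By Lemma~\ref{Lforms}, it suffices to
construct an isometric isomorphism of chain complexes
\begin{equation}\label{iso}
\Omega_\ast(G^n)\cong\bigoplus_{t\in[v]^n}K(\R^{Q_t},\sigma_t).
\end{equation}

For a sequence $\ii$ of distinct directions, the products
\[
F_{t,\ii}(c)=\prod_{j\in\ii}\psi_{t_j}(c_j)\prod_{j\notin\ii}\varphi_{t_j}(c_j),
\qquad\text{where }\ii\subset Q_t,
\]
form an orthonormal basis of the functions on $C_\ii$, and they do not depend
on the order of $\ii$. For $u$ supported on cubical $p$-paths, expand
\[
u_\ii=\sum_{t:\ \ii\subset Q_t}\alpha_t(\ii)\,F_{t,\ii}.
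\]
By Lemma~\ref{Lpaths}, $u\in\Omega_p$ if and only if every $\alpha_t(\ii)$ is
alternating in $\ii$. Setting $\alpha_t=0$ on sequences with a repetition, we
may then regard $\alpha_t$ as an alternating $p$-form on $\R^{Q_t}$, given by
its values on the standard basis. So $u\mapsto(\alpha_t)_t$ is a linear
bijection between the two sides of \eqref{iso} in each degree. It is an
isometry because
\[
\|u\|^2=\sum_\ii\|u_\ii\|^2=\sum_t\sum_{\ii\subset Q_t}\alpha_t(\ii)^2
=\sum_t\|\alpha_t\|^2 .
\]
Finally, $B_jF_{t,j\ii}=\sqrt{\theta_{t_j}}\,F_{t,\ii}$. Hence, by \eqref{div},
the coefficient of $F_{t,\ii}$ in $(\partial u)_\ii$ is
\[
\sum_{j\in Q_t}\sqrt{\theta_{t_j}}\;\alpha_t(j\ii),
\]
which is the value at $\ii$ of the form $\alpha_t(\sigma_t,\cdot,\dots,\cdot)$.
Thus the bijection commutes with $\partial$.
\end{proof}

\section{Connected digraphs, cubes and tori}\label{Scubes}

It remains to collect equal terms in Theorem~\ref{Tmain}. Let
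$\lambda_1<\dots<\lambda_s$ be the distinct positive eigenvalues of
$\Delta_0(G)$, with multiplicities $m_1,\dots,m_s$. For a sequence
$\kk=(k_1,\dots,k_s)$ of non-negative integers with
$|\kk|=k_1+\dots+k_s\le n$, put
\[
\mu_\kk=k_1\lambda_1+\dots+k_s\lambda_s,\qquad
N_\kk=\frac{n!\;m_1^{k_1}\cdots m_s^{k_s}}{k_1!\cdots k_s!\,(n-|\kk|)!}.
\]
The assertions about $\Delta_p^{(a)}$ in the next statement make up
\cite[Theorem 7.2]{GLYZ}.

\begin{corollary}\label{Cconn}
Let $G$ be a connected digraph with at least two vertices and without double
arrows, triangles or squares. Consider two cases:

$(a)$ $|E|=|V|$, in which case set $d_\kk=n$;

$(b)$ $|E|=|V|-1$, in which case set $d_\kk=|\kk|$.

\noindent Then
\begin{align}
\spec\Delta_p(G^n)&=\bigsqcup_{|\kk|\le n}
\left\{\Big(\frac{\mu_\kk}p\Big)_{N_\kk\binom{d_\kk-1}{p-1}},\
\Big(\frac{\mu_\kk}{p+1}\Big)_{N_\kk\binom{d_\kk-1}{p}}\right\},&&p\ge1,
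\label{cank}\\
\spec\Delta_p^{(a)}(G^n)&=\bigsqcup_{|\kk|\le n}
\Big\{(\mu_\kk)_{N_\kk\binom{d_\kk}p}\Big\},&&p\ge0.\label{nork}
\end{align}
For $0\le p\le n$ the largest eigenvalue of $\Delta_p^{(a)}(G^n)$ is
$(n\lambda_s)_{m_s^n\binom np}$. The smallest one is $(0)_{\binom np}$ in case
$(a)$ and $(p\lambda_1)_{m_1^p\binom np}$ in case $(b)$.
\end{corollary}

\begin{proof}
As $G$ is connected and $B^\ast f(xy)=f(y)-f(x)$, the kernel of $BB^\ast$
consists of the constants. So $\theta_l=0$ exactly for $l=v$. There are $N_\kk$
sequences $t$ for which each $\lambda_l$ occurs $k_l$ times among
$\theta_{t_1},\dots,\theta_{t_n}$, and all of them have $\mu_t=\mu_\kk$. We have
$Q_t=[n]$ in case $(a)$ and $Q_t=\{j:\theta_{t_j}>0\}$ in case $(b)$, so that
$d_t=d_\kk$. Thus \eqref{can} and \eqref{nor} become \eqref{cank} and
\eqref{nork}.

The maximum in \eqref{nork} is attained only at $\kk=(0,\dots,0,n)$. The minimum
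is attained only at $\kk=0$ in case $(a)$. In case $(b)$ the multiplicity
vanishes for $|\kk|<p$, and the minimum is attained only at
$\kk=(p,0,\dots,0)$.
\end{proof}

We now recover \cite[Theorems 8.1, 8.2]{GLYZ}.

\begin{corollary}
For $1\le p\le n$,
\begin{align*}
\spec\Delta_p(I^n)&=
\left\{\Big(\frac{2k}p\Big)_{\binom nk\binom{k-1}{p-1}}\right\}_{k=p}^n\sqcup
\left\{\Big(\frac{2k}{p+1}\Big)_{\binom nk\binom{k-1}{p}}\right\}_{k=p+1}^n,\\
\spec\Delta_p(T^n)&=
\left\{\Big(\frac{3k}p\Big)_{2^k\binom nk\binom{n-1}{p-1}}\right\}_{k=0}^n\sqcup
\left\{\Big(\frac{3k}{p+1}\Big)_{2^k\binom nk\binom{n-1}{p}}\right\}_{k=0}^n .
\end{align*}
The largest and the smallest eigenvalues are $(2n/p)_{\binom{n-1}{p-1}}$ and
$(2)_{\binom{n+1}{p+1}}$ for $I^n$, and $(3n/p)_{2^n\binom{n-1}{p-1}}$ and
$(0)_{\binom np}$ for $T^n$.
\end{corollary}

\begin{proof}
Apply \eqref{cank} with $s=1$. By Example~\ref{Ex}, the digraph $I$ falls under
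case $(b)$ with $\lambda_1=2$, $m_1=1$, and $T$ falls under case $(a)$ with
$\lambda_1=3$, $m_1=2$. In each formula the largest eigenvalue is the last term
of the first series. The smallest comes from the initial terms of the two
series, with total multiplicity $\binom np+\binom n{p+1}=\binom{n+1}{p+1}$ for
$I^n$ and $\binom{n-1}{p-1}+\binom{n-1}p=\binom np$ for $T^n$.
\end{proof}

\begin{example}
For the square $I^2$ we get $\spec\Delta_1=\{2,2,2,4\}$ and
$\spec\Delta_2=\{2\}$. The latter is easy to check by hand: $\Omega_2$ is
spanned by the difference $u$ of the two allowed $2$-paths, and
$\|\partial u\|^2/\|u\|^2=4/2$.
\end{example}

\section{Simplices, spheres and other joins}\label{Sjoins}

Let $D_m^n$ be the digraph whose vertices are arranged in levels $1,\dots,n$,
with $m$ vertices on each level and an arrow from each vertex to all vertices
of higher levels. It is the join of $n$ copies of the digraph with $m$ vertices
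and no arrows: a simplex for $m=1$ and a sphere for $m=2$.

Augment the path chain complex by the empty path, which has degree $-1$ and
norm $1$ and is the boundary of every vertex. Denote the resulting canonical
Hodge Laplacians by $\widetilde\Delta_p$, so that
$\widetilde\Delta_p=\Delta_p$ for $p\ge1$. The next statement is
\cite[Theorem 9.3]{GLYZ}. The complex here is simplicial, and in that setting
the formula is also known (see \cite[Proposition 3.2]{M}). We include the
standard anticommutation argument for completeness.

\begin{theorem}
For $n,m\ge1$ and $r\ge0$,
\[
\spec\widetilde\Delta_{r-1}(D_m^n)=
\Big\{\big((n-k)m\big)_{(m-1)^k\binom rk\binom nr}\Big\}_{k=0}^r .
\]
\end{theorem}

\begin{proof}
An allowed elementary $(r-1)$-path is a choice of $r$ levels and of one vertex
on each. Deleting a vertex leaves it allowed, so $\Omega_\ast=\mathcal A_\ast$.
Write $\partial=\sum_j\delta_j$, where $\delta_j$ deletes the vertex on level
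$j$ with the sign $(-1)^q$, $q$ being the number of occupied levels below $j$.
It gives $0$ if level $j$ is vacant. The adjoint $\delta_j^\ast$ fills level $j$
in all $m$ ways with the same sign, and gives $0$ if that level is occupied.

For $i\ne j$ the operators $\delta_i$ and $\delta_j^\ast$ anticommute, because
acting on the lower of the two levels reverses the sign attached to the higher
one. Hence
\[
\widetilde\Delta_{r-1}=\sum_{j=1}^n(\delta_j\delta_j^\ast+\delta_j^\ast\delta_j).
\]
The $j$-th summand is multiplication by $m$ if level $j$ is vacant. Otherwise
it acts on the vertex of level $j$ by the $m\times m$ matrix of ones, whose
spectrum is $\{m,(0)_{m-1}\}$. Each of the $\binom nr$ sets of occupied levels
thus gives an invariant subspace $(\R^m)^{\otimes r}$. Taking the eigenvalue
$0$ in $k$ of its factors yields the eigenvalue $(n-r)m+(r-k)m=(n-k)m$, with
multiplicity $(m-1)^k\binom rk$.
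\end{proof}

\end{document}
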